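\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\HGL}{\mathcal{HGL}}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step~#1.}\ }
\newcommand{\case}[1]{\par\smallskip\noindent\emph{Case~#1.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Adjacency preservers over division rings]{Adjacency preservers on invertible hermitian matrices over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adjacency preservers on invertible hermitian matrices are determined over an arbitrary division ring with involution, symmetric matrices included. Neither bijectivity nor preservation in both directions is required. Each preserver is a colouring or a linear fractional map, up to a twist over quaternions. The only excluded cases are symmetric $2\times2$ matrices over $\FF_2$ and $\FF_3$, where the statement is false. It follows that the graph of invertible hermitian or symmetric $n\times n$ matrices is a core over every finite field if $n\ge3$, and its automorphisms are found. An application to Minkowski space-time is given.
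\end{abstract}

\maketitle

\section{Introduction}

Hermitian matrices whose difference has rank one are called adjacent, and a map preserves adjacency if it sends adjacent pairs to adjacent pairs. Orel~\cite{OI,OII} proved that, for $q\ge4$, every adjacency preserver on the invertible hermitian matrices over $\FF_{q^2}$ is composed of a congruence, a field automorphism, and possibly the inversion. For hermitian matrices over $\FF_4$, and for symmetric matrices of size at least three over $\FF_2$, he showed that preservers are bijective~\cite{OP}. Here we solve the problem over all division rings with involution.

Much more was known when singular matrices belong to the domain. Hua's theorem on bijections that preserve adjacency in both directions holds over all division rings with involution~\cite{Wan,HW,Huang}. Bijectivity was removed over the complex numbers~\cite{HS} and over finite fields~\cite{OF,OJ}. Linear fractional preservers, such as those below, occur for rectangular matrices in~\cite{Semrl}.

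Let $D$ be a division ring with an involution $c\mapsto\ov c$, which may be the identity if $D$ is commutative. Put $F=\{c: \ov c=c\}$ and $q=|F|$. Write $\HH_n$ for the hermitian $n\times n$ matrices over $D$, and $\HGL_n$ for the invertible ones. A \emph{line} is a set $\{A+x\mu x^*:\mu\in F\}$ with $A\in\HH_n$ and $0\ne x\in D^n$. A map $\tau(c)=\sigma(c)\lambda$ is \emph{admissible} if $\sigma$ is a unital ring endomorphism of $D$, $0\ne\lambda\in F$, and $\tau(\ov c)=\ov{\tau(c)}$ for all $c$. Maps of $D$ act on matrices entry-wise. We call $D$ \emph{quaternionic} if it is noncommutative and $F$ is central.

Three kinds of maps $\Phi$ from a set $\Omega\subseteq\HH_n$ to $\HH_m$ will occur. A \emph{colouring} is an adjacency preserver with image in a line. A \emph{fractional map} is given by
\begin{equation}\label{frac}
\Phi(X)=B+PZ(I+SZ)^{-1}P^*,\qquad Z=(X-A)^\tau .
\end{equation}
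Here $A\in\Omega$, $S\in\HH_n$, $B\in\HH_m$, $P$ is an $m\times n$ matrix, $\tau$ is admissible, and for each $X\in\Omega$,
\begin{equation}\label{cond}
I+SZ\ \text{is invertible},\qquad P(I+ZS)^{-1}x^\sigma\ne0\quad(0\ne x\in D^n).
\end{equation}
If $D$ is quaternionic, a \emph{twisted map} is $X\mapsto B+Q\,\ov{\Psi(X)}\,Q^*$, where $\Psi:\Omega\to\HH_2$ is fractional, $B\in\HH_m$, and $Q$ is an $m\times2$ matrix of rank two. This twist is known from the geometry of $\HH_2$, see~\cite{HW}.

Our first result allows matrices of different sizes.

\begin{thm}\label{thm1}
Let $q\ge4$ and $m,n\ge2$. Let $\Omega=\HGL_n$ or, if $D$ is infinite, let $\Omega\subseteq\HH_n$ be any nonempty set that contains all but finitely many points of each line it meets. Then the adjacency preservers $\Omega\to\HH_m$ are exactly the colourings, the fractional maps, and the twisted maps.
\end{thm}

For self-maps no assumption on $q$ is needed. Call the maps
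\begin{equation}\label{std}
X\mapsto PX^\tau P^*,\qquad X\mapsto P(X^{-1})^\tau P^*
\end{equation}
\emph{standard} if $P$ is invertible and $\tau$ is admissible and bijective. If $n=2$ and $D$ is quaternionic, their compositions with $X\mapsto\ov X$ are called standard too.

\begin{main}
Let $D$ be any division ring with involution and let $n\ge2$. If $n=2$, assume $|D|\ge4$.
\begin{enumerate}
\item[(i)] A map $\HGL_n\to\HGL_n$ preserves adjacency if and only if it is a colouring, a fractional map, or a twisted map.
\item[(ii)] The surjective adjacency preservers are the standard maps. If all admissible maps of $D$ are bijective, then each adjacency preserver is standard or a colouring.
\item[(iii)] Colourings $\HGL_n\to\HGL_n$ exist if and only if $D$ is infinite, or $n=2$ and the involution is the identity.
\end{enumerate}
In particular, over a finite field all adjacency preservers are standard, unless the matrices are symmetric of size two.
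\end{main}

\begin{remark}
The two exclusions are necessary. For symmetric $2\times2$ matrices, $I$ has the same invertible neighbours as $-I$ over $\FF_3$, and as $\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$ over $\FF_2$. Send that matrix to $I$ and fix all others. This preserver is not a colouring, and it is not injective, whereas fractional maps over finite fields are.
\end{remark}

\begin{remark}
The second part of (ii) covers finite fields, number fields, $\RR$, $\mathbb C$ with conjugation, and the real quaternions. In general, (\ref{std}) does not suffice even if $\tau$ need not be bijective. For $D=\mathbb Q(t)$ and $\sigma(t)=t^{n+1}$, the map $X\mapsto X^\sigma+tI$ has only invertible values, since $t$ has degree $n+1$ over $\sigma(D)$.
\end{remark}

Section~2 collects the tools. In Section~3 we treat $2\times2$ matrices, glue the resulting formulas to obtain Theorem~\ref{thm1}, and then turn to colourings and to $q\le3$. Section~4 contains the application.

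\section{Notation and auxiliary theorems}

The columns $D^n$ form a right vector space. Its subspaces of dimension one and two are \emph{directions} and \emph{planes}; a nonzero vector often stands for its direction. Sets of hermitian matrices are viewed as graphs under adjacency.

A hermitian matrix of rank one has the form $x\mu x^*$, and $x$ is its direction. A sum of two such matrices with distinct directions has rank two, and these directions span its column space. Hence a matrix outside a line has at most one neighbour on it. A \emph{quad} is a set $A+Q\HH_2Q^*$, where the columns of $Q$ are a basis of a plane. Two matrices with difference of rank two lie in a unique quad, which contains their common neighbours. For $M\in\HGL_2$, the common neighbours of $0$ and $M$ are
\begin{equation}\label{common}
x(x^*M^{-1}x)^{-1}x^*,\qquad x^*M^{-1}x\ne0 .
\end{equation}

For $A\in\HGL_n$ put $h_A(x,y)=x^*A^{-1}y$. Isotropy and orthogonality \emph{at $A$} refer to this form. For $\mu\neq0$, the matrix $A'=A+x\mu x^*$ is invertible exactly when $\mu^{-1}+h_A(x,x)\ne0$, and then
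\begin{equation}\label{form}
h_{A'}(y,z)=h_A(y,z)-h_A(y,x)\big(\mu^{-1}+h_A(x,x)\big)^{-1}h_A(x,z).
\end{equation}
So a line through $A$ lies in $\HGL_n$ if its direction is isotropic, and has one singular point otherwise. We call it \emph{long} or \emph{short} accordingly. If $D$ is commutative and $x,y$ are isotropic at $A$, then
\begin{equation}\label{det}
\det(A+\alpha xx^*+\beta yy^*)=\big(1-\alpha\beta\,h_A(x,y)h_A(y,x)\big)\det A .
\end{equation}

\begin{lemma}\label{card}
If $D$ is infinite, then $q=|D|$.
\end{lemma}
\begin{proof}
Suppose $q<|D|$ and let $b,c\in D$. The kernel of the additive map $a\mapsto a+\ov a$ has index at most $q$, so it contains $a,ab,ac,abc$ for some $a\ne0$. Then $\ov d=ada^{-1}$ for $d=b,c,bc$, so $\ov{bc}=\ov b\,\ov c$. Thus $D$ is commutative and $\ov b=b$ for all $b$, a contradiction.
\end{proof}

Let $q\ge3$. A nonempty subset of $\HH_n$ is \emph{large} if each line that meets it has only finitely many points outside it, and at most one if $D$ is finite. Thus $\HGL_n$ is large.

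\begin{lemma}\label{large}
Two large sets always meet, and a large set is connected. The group $\HH_2$ is generated by the rank-one matrices that avoid any given direction, and a large subset of $\HH_2$ stays connected if the edges of that direction are deleted.
\end{lemma}
\begin{proof}
Diagonal matrices and the matrices $(e_ic+e_j)(e_ic+e_j)^*$ generate $\HH_n$. If $n=2$, choose the basis outside the given direction. Then only one value of $c$ is lost, and the others generate $D$ additively.

Take $A,B$ in two large sets, with $B-A=\sum_{i=1}^r x_i\mu_ix_i^*$. For some $\nu\in F$, the matrices $A+x_1\nu x_1^*$ and $B+x_1(\nu-\mu_1)x_1^*$ remain in these sets. By induction on $r$, the sets meet. Both claims on connectedness follow by applying this argument to two components.
\end{proof}

In particular, if $D$ is infinite, finite intersections of large sets are large.

\begin{lemma}\label{values}
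If $x,y\ne0$ and $y^*x\in F$, then $Yy=x$ for some $Y\in\HGL_n$.
\end{lemma}
\begin{proof}
After a congruence, $y=e_1$, and $x=e_1\mu$ or $x=e_2$. Take $Y=\mu\oplus I$ or $Y=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]\oplus I$.
\end{proof}

\begin{lemma}\label{count}
Let $D$ be finite and $r\ge2$. A nonconstant function on the directions of $D^{r+1}$, which is constant or injective on each hyperplane, takes more values than there are directions in $D^r$.
\end{lemma}
\begin{proof}
If two directions have equal values, the function is constant on every hyperplane through them. So the fibres are subspaces. As two hyperplanes meet and span $D^{r+1}$, the function is constant on at most one. It is injective outside that hyperplane, so it takes at least $|D|^r$ values.
\end{proof}

\begin{lemma}\label{cancel}
Let $\tau$ be admissible and $u,e\in D^m$, $u\ne0$. If $u\tau(c)e^*+e\tau(\ov c)u^*=0$ for all $c$, then $e=0$, unless $D$ has characteristic two and the involution is the identity.
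\end{lemma}
\begin{proof}
Clearly $e=u\varepsilon$ for a scalar $\varepsilon$. From $c=1$ we get $\lambda\ov\varepsilon=-\varepsilon\lambda$, so $\sigma(c)\varepsilon=\varepsilon\sigma(\ov c)$ for all $c$. If $\varepsilon\ne0$, the involution is therefore multiplicative. Then $D$ is commutative, $\ov c=c$, and $2\varepsilon\lambda=0$.
\end{proof}

For hermitian $S,Z$ with $I+SZ$ invertible, write
\[
\Theta_S(Z)=Z(I+SZ)^{-1},\qquad J_Z=(I+ZS)^{-1},\qquad S_Z=SJ_Z .
\]
The matrices $\Theta_S(Z)$ and $S_Z$ are hermitian. Direct multiplication gives
\begin{gather}
I+(Z+Y)S=(I+YS_Z)(I+ZS),\quad \Theta_S(Z+Y)=\Theta_S(Z)+J_Z\Theta_{S_Z}(Y)J_Z^*,\label{shift}\\
\Theta_S(QYQ^*)=Q\,\Theta_{Q^*SQ}(Y)\,Q^*,\label{push}\\
\Theta_S(w\mu w^*)=w\gamma w^*,\quad J_{w\mu w^*}=I-w\gamma w^*S,\quad \gamma=(\mu^{-1}+w^*Sw)^{-1}.\label{one}
\end{gather}
In each formula one side is defined if the other is. By (\ref{shift}) and (\ref{one}), fractional maps preserve adjacency. If $D$ is quaternionic, the usual determinant and adjugate formulas hold in $\HH_2$. So $X\mapsto\ov X$ preserves rank on $\HH_2$ and commutes with inversion, and twisted maps preserve adjacency.

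We use the classical completion $\QQ$ of $\HH_2$ (cf.~\cite{Wan,Tits}). Equip $D^2\oplus D^2$ with the form $\langle(x,y),(x',y')\rangle=x^*y'-y^*x'$. The \emph{points} of $\QQ$ are the totally isotropic planes, and its \emph{lines} are the isotropic directions. Two lines meet when they are orthogonal. This is a generalized quadrangle: a point outside a line is collinear with exactly one point of it. Lines have $q+1$ points, points lie on $|D|+1$ lines, and automorphisms are transitive on points.

Identify $X\in\HH_2$ with $\{(Xy,y)\}$. Then $\HH_2$ consists of the points not collinear with $\infty=D^2\oplus0$, and each of its lines gains one point. Lines of $\HH_2$ have equal directions exactly when they meet the same line through $\infty$. The swap $(x,y)\mapsto(y,x)$ gives an automorphism $\iota$ that extends inversion and interchanges $0$ and $\infty$.

For $\Omega$ as in Theorem~\ref{thm1}, $A\in\Omega$, and an $n\times2$ matrix $Q$ of rank two, the large set
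\[
\Sigma=\{X\in\HH_2: A+QXQ^*\in\Omega\}
\]
is called a \emph{section}. Suppose $D$ is finite and put $G=Q^*A^{-1}Q$. Then $\Sigma=\{X:\det(I+GX)\ne0\}$. This is the set of points of $\QQ$ collinear with neither $\infty$ nor $\omega=\{(x,-Gx)\}$. The rank of $G$ is the \emph{type} of $\Sigma$. Up to translation and congruence, the sections of types $0,1,2$ are $\HH_2$, $\{X:X_{11}\ne0\}$, and $\HGL_2$.

Besides Witt's theorem and the fundamental theorem of projective geometry, we need three known results.

\begin{lemma}[Hua, see {\cite[Theorem~1.15]{Artin}}]\label{hua}
An additive map $\sigma:D\to D$ with $\sigma(1)=1$ and $\sigma(c)\sigma(c^{-1})=1$ for $c\ne0$ is a homomorphism or an anti-homomorphism.
\end{lemma}

\begin{lemma}\label{polar}
Consider a nondegenerate form of dimension at least two that is hermitian over $\FF_4$ or $\FF_9$, alternating over $\FF_2$, or symmetric over $\FF_3$ of dimension $n\ge3$ and Witt index $\lfloor n/2\rfloor$. Suppose a permutation of the isotropic directions preserves orthogonality, and also coplanarity if the form is hermitian of dimension three. Then it is induced by a semilinear similitude.
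\end{lemma}

For Witt index at least two this is the fundamental theorem for polar spaces~\cite[Chapter~8]{Tits}; for the $4\times4$ grid both groups are $S_4\wr S_2$. The hermitian case of dimension three is in~\cite{ONan}. In the other cases there are at most four isotropic directions, and all their permutations are induced.

\begin{lemma}[\cite{OP}, see also \cite{OV}]\label{core2}
Let $q=2$, and let $n\ge3$ if $D=\FF_2$. Then $\HGL_n$ is connected and is a \emph{core}, that is, all its endomorphisms are automorphisms.
\end{lemma}

\section{Proofs}

\subsection*{Sections}
In the next three lemmas $q\ge4$, $\Sigma$ is a section, and $\Phi:\Sigma\to\HH_m$ preserves adjacency. A line of $\QQ$ is \emph{good} if it meets $\Sigma$. For such a line $\ell$, let $\psi\ell$ be the line that contains $\Phi(\ell\cap\Sigma)$. A \emph{bundle} at $p\in\Sigma$ is a maximal set of at least two lines through $p$ with the same image under $\psi$.

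A \emph{bridge} between disjoint good lines is an edge of $\Sigma$ that joins them. If $D$ is infinite, there are infinitely many bridges. If $D$ is finite, there are $q+1$ transversals, of which a short line spoils at most two and a long line one. Parallel lines through the ends of an edge are joined by its $q$ translates, of which a short line spoils one and a long line none. Note also:
\begin{equation}\label{three}
\text{if $\ell,\ell'$ have three bridges and $\psi\ell$ meets $\psi\ell'$, then $\psi\ell=\psi\ell'$.}
\end{equation}
Indeed, each edge between two distinct concurrent lines contains their common point, and $\Phi$ is injective on lines.

\begin{lemma}\label{spread}
Let $j$ be a positive integer with $j\le q-2$, or with $j\le q-1$ if $\Sigma=\HH_2$. Let $\mathcal L$ be a set of good lines, two of which meet in $\Sigma$. Assume that $\ell'\in\mathcal L$ whenever $k,\ell\in\mathcal L$, the lines $\ell,\ell'$ meet $k$ in distinct points of $\Sigma$, and $\ell,\ell'$ have $j$ bridges. Then $\mathcal L$ contains all good lines.
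\end{lemma}
\begin{proof}
Call a point of $\Sigma$ full if all its lines are in $\mathcal L$. Parallel lines show that neighbours of full points are full, so one full point suffices. Let $k,\ell\in\mathcal L$ meet at $p\in\Sigma$. If $D$ is infinite or $\ell$ is long, every other point of $k\cap\Sigma$ is full.

So let $D$ be finite and both lines short. Some point of $k\cap\Sigma$ other than $p$ lies on a long line. In type~1 all points do. In type~2 the determinant takes all values of $F$ on $k$, at least two nonzero values have the form $-c\ov c$, and the corresponding forms have isotropic vectors. This long line belongs to $\mathcal L$ and can replace $\ell$.
\end{proof}

\begin{lemma}\label{collapse}
If there is a bundle, then $\Phi$ is a colouring.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the image of a bundle at $p$. If $q\ge5$ or $\Sigma=\HH_2$, apply (\ref{three}) and Lemma~\ref{spread} to $\psi^{-1}(\Lambda)$ with $j=3$. So let $q=4$, that is, $D=\FF_4$ with the identity involution or $D=\FF_{16}$.

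\step1 \emph{A line $k$ of a bundle lies, at each point of $k\cap\Sigma$, in a bundle of at least three lines.}

Take $a\ne p$ in $k\cap\Sigma$, and $b\ne p$ in $\Sigma$ on another line of the bundle, with $\Phi(b)\ne\Phi(a)$. All common neighbours of $a,b$ in $\Sigma$ are mapped into $\Lambda$. In $\QQ$ there is one common neighbour on each line through $a$. By (\ref{common}), at most $5$ of these $17$ points are collinear with $\infty$ if $D=\FF_{16}$. If $D=\FF_4$, one or all of the $5$ points are, and $p$ excludes the latter. By transitivity the same bounds hold for $\omega$. So at least three of them lie in $\Sigma$. This proves the claim at $a$; now interchange $a$ and $p$.

\step2 \emph{Let $\Sigma=\HGL_2$.} By Step~1 and connectedness, it suffices to show that a bundle at $p$ contains all lines through $p$.

Suppose first that it contains a short line $k$. We may take $k=\{\diag(\mu,1)\}$. For $\mu,c\ne0$, let $\ell(\mu,c)$ be the line through $\diag(\mu,1)$ with direction $(c,1)^\top$. It is long exactly when $\mu=c\ov c$. Two of these lines with distinct $\mu$ have three bridges if both are long, or if they are parallel and one is long. This relation connects all lines $\ell(\mu,c)$, and one of them is in the bundle by Step~1. By (\ref{three}), the bundle contains every line through $p$, except perhaps the one orthogonal to $k$. A second short line in place of $k$ removes the exception.

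Suppose next that it contains long lines with directions $x,y$. For $\alpha\ne0$, use (\ref{det}) to choose $\beta\ne0$ such that $p+\alpha xx^*+\beta yy^*$ is invertible and $\Phi(p+\alpha xx^*)\ne\Phi(p+\beta yy^*)$. Then the short line through $p+\alpha xx^*$ with direction $y$ has image $\Lambda$, hence so do all lines through that point. By (\ref{form}), any direction $z$ other than $x$ is isotropic at $p+\alpha xx^*$ for some $\alpha\in F$. So the line through $p$ with direction $z$ has three bridges to a parallel with image $\Lambda$, and (\ref{three}) applies.

\step3 \emph{Let $\Sigma=\{X:X_{11}\ne0\}$.} The entry $X_{11}$ splits $\Sigma$ into three layers, and short lines meet each layer once. Every point is on one long line. Long lines in distinct layers have four bridges.

Every bundle contains the long line through its point. Otherwise it has three short lines; let $a_i,b_i$ be their points in the other two layers. Since $\Phi(a_1)\ne\Phi(b_1)$, we have $\Phi(a_i)\ne\Phi(b_j)$ for some $i\ne j$. The long line through $a_i$ contains a common neighbour of $a_i,b_j$, so it has the same image as the bundle. Now (\ref{three}) gives a contradiction.

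By Step~1, the given bundle has two short lines, with points $a_1,a_2$ in a second layer, and the two long lines through $a_1,a_2$ have image $\Lambda$. A point $w$ of another layer has neighbours $w_1,w_2$ on them. If $\Phi(w)\notin\Lambda$, then $\Phi(w_1)=\Phi(w_2)$. So there is a bundle at $w$ whose image meets $\Lambda$ and differs from it. Its long line contradicts (\ref{three}). Thus two layers are mapped into $\Lambda$, and therefore all three.
\end{proof}

\begin{lemma}\label{two}
If $\Phi$ is not a colouring, then there are an admissible $\tau$, $S\in\HH_2$, and an $m\times2$ matrix $P$ of rank two such that
\begin{equation}\label{direct}
\Phi(X)=\Phi(0)+P\,\Theta_S(X^\tau)P^*,
\end{equation}
or $D$ is quaternionic and $\Phi(X)=\Phi(0)+P\,\ov{\Theta_S(X^\tau)}P^*$. In the latter case $X\mapsto\Phi(\ov X)$ has the form (\ref{direct}).
\end{lemma}
\begin{proof}
There are no bundles, and we may assume $\Phi(0)=0$. The images of two lines through $0$ lie in a quad. Let $\mathcal L$ consist of the lines mapped into it. If $k,\ell,\ell'$ are as in Lemma~\ref{spread} with $j=2$, the bridge outside $k$ completes a $4$-cycle with three images in the quad. The fourth image is a common neighbour of two of them whose difference has rank two. So $\ell'\in\mathcal L$, the lemma applies, and we may assume $m=2$.

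\step1 \emph{The map $\psi$ is injective and preserves disjointness and concurrency in $\QQ$.}

Disjoint good lines have a bridge. As there are no bundles and no triangles, their images are disjoint. Given distinct good lines $\ell,\ell'$, some line meets $\ell$ in $\Sigma$ and misses $\ell'$. So $\psi$ is injective.

Let $D$ be finite and let $\psi\ell,\psi\ell'$ be disjoint. At least one of their $q+1\ge5$ transversals joins $\Phi(a)$ to $\Phi(a')$, with $a\in\ell\cap\Sigma$ and $a'\in\ell'\cap\Sigma$. By counting, it is the image of a line through $a$ and of a line through $a'$. These lines coincide, so $\ell,\ell'$ are disjoint.

Let $D$ be infinite and let $v,w$ be concurrent good lines, viewed as directions in $D^4$. Choose a line $v'$ disjoint from $v$ that meets $w$ in $\Sigma$, and lines $w_1,w_2$ that carry two bridges between $v$ and $v'$. The transversals of $w_1,w_2$ lie in $(w_1+w_2)^\perp=v+v'$, so they meet $w$. They are pairwise disjoint, so two of them, $v_1$ and $v_2$, meet each of $w,w_1,w_2$ in $\Sigma$. Then $\psi v\subseteq(\psi w_1+\psi w_2)^\perp=\psi v_1+\psi v_2$, which is orthogonal to $\psi w$.

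\step2 \emph{If $D$ is finite, then $\Phi$ extends to an automorphism of $\QQ$.}

All lines that miss $\infty$ and $\omega$ are good. So each $a\notin\{\infty,\omega\}$ is on at least $|D|-1\ge3$ good lines. Their images share a point, which we call $\Phi(a)$. Distinct points lie on disjoint good lines, so this extension is injective. Let $a,b$ lie on a line that is not good. If their images were not collinear, the lines through $\Phi(a)$ and through $\Phi(b)$ would form $|D|+1\ge5$ concurrent pairs. One pair would come from good lines through $a$ and $b$, giving a triangle. Thus the extension preserves collinearity. It has no bundles, since $2q-1>q+1$. The proof of Step~1 now applies with $\QQ\setminus\{\infty,\omega\}$ in place of $\Sigma$. It yields a permutation of all lines that preserves concurrency and disjointness, as required.

\step3 Put $\Psi=\iota\Phi\iota$, which fixes $\infty$. Let $\Sigma'=\HH_2$ if $D$ is finite, and $\Sigma'=\iota(\Sigma)\cap\HH_2$ otherwise; this set is large. \emph{Then $\Psi(Y)=T(Y)+S$ on $\Sigma'$, with $T$ additive.}

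A point $Y\in\Sigma'$ and $\infty$ are opposite vertices of a quadrangle. By Step~1 so are their images, whence $\Psi(Y)\in\HH_2$. Also, $\Psi$ sends parallel lines to parallel lines and induces an injection $g$ of directions. For $R$ of rank one, put $\delta_R(Y)=\Psi(Y+R)-\Psi(Y)$ on the large set $\Sigma'\cap(\Sigma'-R)$. If $R'$ has rank one and another direction, then
\[
\delta_R(Y+R')-\delta_R(Y)=\delta_{R'}(Y+R)-\delta_{R'}(Y).
\]
The column spaces of the two sides lie in distinct directions, so both vanish. By Lemma~\ref{large}, $\delta_R$ is a constant $T(R)$. If $\sum R_i=0$, choose $Y$ with all partial sums $Y+R_1+\dots+R_i$ in $\Sigma'$ to see that $\sum T(R_i)=0$. So $T$ extends additively to $\HH_2$, and $\Psi-T$ is constant by connectedness.

\step4 After a congruence, $g$ fixes $e_1$, $e_2$, and $e_1+e_2$. Two lines with direction $e_2$ meet in $\QQ$ exactly when their $(1,1)$ entries agree. So $Y_{11}=0$ implies $T(Y)_{11}=0$, and likewise for $Y_{22}$. Together with the three fixed directions, this shows that $T$ applies one additive map $t$ to all entries, where $t(\ov c)=\ov{t(c)}$.

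Let $g$ send $(1,\ov c)^\top$ to $(1,\ov{\sigma(c)})^\top$. Then $t(\mu c)=t(\mu)\sigma(c)$ for $\mu\in F$. With $\lambda=t(1)^{-1}$ we get
\[
t=\lambda^{-1}\sigma,\qquad \sigma(\mu c)=\sigma(\mu)\sigma(c),\qquad \sigma(\ov c)\lambda=\lambda\ov{\sigma(c)} .
\]
The $(2,2)$ entry gives $t(\ov cc)=\ov{\sigma(c)}t(1)\sigma(c)$, that is, $\sigma(\ov cc)=\sigma(\ov c)\sigma(c)$. Since also $\sigma(\ov c)=\sigma(\ov cc)\sigma(c^{-1})$, Lemma~\ref{hua} applies.

Suppose $\sigma$ is a homomorphism. The map $\theta(x,y)=(\lambda^{-1}x^\sigma+Sy^\sigma,y^\sigma)$ embeds $\QQ$ into itself and agrees with $\Psi$ on $\Sigma'\cup\{\infty\}$. Any other point of $\iota(\Sigma)$ is the intersection of two lines that have two points in $\Sigma'$ each. So $\Phi=\iota\theta\iota$ on $\Sigma$. As $\Phi$ has values in $\HH_2$, this says that $\Theta_S(X^\tau)$ is defined and equals $\Phi(X)$.

Otherwise $D$ is noncommutative and $\sigma(\mu c)=\sigma(c\mu)$, so $D$ is quaternionic. Each of the maps $\ov{\Phi(X)}$ and $\Phi(\ov X)$ then leads to a homomorphism in place of $\sigma$.
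\end{proof}

\subsection*{Gluing}
Now let $n\ge3$ and let $\Phi:\Omega\to\HH_m$ be an adjacency preserver as in Theorem~\ref{thm1}, other than a colouring. Fix $A\in\Omega$. Let $g(x)$ be the direction of the image of the line through $A$ with direction $x$.

By Lemma~\ref{collapse}, $g$ is constant or injective on each plane; in the latter case the plane is \emph{regular}. So $N_x=\{y:g(y)=g(x)\}\cup\{0\}$ is a subspace. It is proper. Otherwise all quads through $A$ are mapped into one line, the same then holds at each neighbour of $A$, and $\Phi$ is a colouring.

A regular plane is \emph{direct} if (\ref{direct}) holds for its section. By (\ref{shift}) and (\ref{push}), this depends only on the quad. In Lemma~\ref{two} we may \emph{rescale}, replacing $P$ by $Pc$ and conjugating $\sigma$ by $c$.

\begin{lemma}\label{tangent}
If no plane is direct at $A$, then all values of $g$ lie in one plane. Otherwise there are $P$ and $\tau$ such that, for each regular plane with basis matrix $Q$,
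\begin{equation}\label{tan}
\Phi(A+QXQ^*)=\Phi(A)+PQ^\sigma\,\Theta_{S_Q}(X^\tau)\,(PQ^\sigma)^*
\end{equation}
on its section, for a unique $S_Q\in\HH_2$.
\end{lemma}
\begin{proof}
For a regular plane $W$ with basis matrix $Q$, take $P_W,\tau_W$ from Lemma~\ref{two}, replacing $\tau_W$ by its conjugate in the second case of that lemma. Define the additive map $T_W(QYQ^*)=P_WY^{\tau_W}P_W^*$. Let $x\in W$ and let $u$ span $g(x)$. By (\ref{one}), there are an additive $a:F\to F$ and $s\in F$ with
\begin{equation}\label{line}
\Phi(A+x\nu^{-1}x^*)-\Phi(A)=u\big(a(\nu)+s\big)^{-1}u^*,\qquad T_W(x\nu^{-1}x^*)=u\,a(\nu)^{-1}u^* .
\end{equation}
Here $a$ and $s$ do not depend on $W$ or $Q$. This is clear if $D$ is infinite. If $D$ is finite, all planes are regular. Indeed, a nonregular plane and a vector outside its fibre would span a space that $g$ maps into a plane, against Lemma~\ref{count}. So $g$ is a collineation onto a subspace, and all planes share one $\sigma$. Then $a$ is a multiple of $\sigma$, and two values of $\nu$ determine $a$ and $s$.

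We may therefore put $K(x)=T_W(xx^*)$ and $L(x,y)=K(x+y)-K(x)-K(y)$. On a regular plane, $L(x,y)=T_W(xy^*+yx^*)$.

\step1 \emph{The map $L$ is biadditive and $L(xc,y)=L(x,y\ov c)$.}

We use a scaling argument in the spirit of~\cite{Gleason}. Let $\Delta_xK(w)=K(w+x)-K(w)$, so that $\Delta_{x+y}=\Delta_x+\Delta_y+\Delta_x\Delta_y$. The function
\[
C(x,y,z)=\Delta_x\Delta_y\Delta_zK(0)=L(x,y+z)-L(x,y)-L(x,z)
\]
is symmetric. Let $E$ be a three-dimensional subspace on which $g$ is not constant. It has at most one nonregular plane $W_0$; put $W_0=0$ if there is none. Take $x,y,z\in E\setminus W_0$.

The function $\Delta_{xc}\Delta_{xd}K$ is constant on $E$, so $\Delta_{xc}\Delta_{xd}\Delta_wK=0$ on $E$ for $w\in E$. Hence $C(xc,y,z)$ is additive in $c$. If $x+y\notin W_0$, expanding $\Delta_{(x+y)c}\Delta_{x+y}\Delta_zK=0$ gives
\[
C(xc,y,z)=-C(x,yc,z).
\]
If $x+y\in W_0$, the same follows by writing $y=yd+y(1-d)$ with $d\ne0,1$. For $\mu\in F\setminus\{0,1\}$ we have $L(x\mu,w)=L(x,w\mu)$ on $E$, so
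\[
C(x\mu,y,z)=C(x,y\mu,z\mu)=C(x\mu^2,y,z).
\]
Thus $C(x(\mu-\mu^2),y,z)=0$, and $C$ vanishes on $(E\setminus W_0)^3$.

A map that vanishes at $0$ and is additive on pairs outside a proper subspace is additive. Apply this to $L(x,\cdot)$ on $E$. By symmetry, $C(x,y,z)=0$ whenever $g$ is not constant on the span of $x,y,z$. Apply it again on $D^n$, with the subspace $N_x$, to get $C=0$. The second identity holds for $y\notin N_x$, hence always.

\step2 Fix $x\ne0$, inside a direct plane if there is one, and write $K(x)=u\lambda u^*$. For $y\notin N_x$, rescale the formula for the basis $x,y$ so that $P_W=[u\ v_y]$. Then
\begin{equation}\label{Lx}
K(y)=v_y\lambda v_y^*,\qquad L(x,yc)=v_y\tau_y(c)u^*+u\tau_y(\ov c)v_y^*,
\end{equation}
where $\tau_y=\sigma_y\lambda$. The map $\sigma_y$ is a homomorphism if the plane is direct, and an anti-homomorphism otherwise.

Choose a matrix $\pi$ with kernel $uD$ and a vector $\xi$ with $u^*\xi=\lambda^{-1}$. The map $b(y)=\pi L(x,y)\xi$ is additive. For $y\notin N_x$ we have $b(y)=\pi v_y\ne0$ and $b(yc)=b(y)\sigma_y(c)$. The function $\pi K(y)\pi^*-b(y)\lambda b(y)^*$ vanishes outside $N_x$. Its polarization is biadditive and vanishes if $y,z,y+z\notin N_x$. As $|D|\ge4$, the polarization is zero, and so is the function. Consequently $b(N_x)=0$ and
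\begin{equation}\label{pol}
\pi L(y,z)\pi^*=b(y)\lambda b(z)^*+b(z)\lambda b(y)^* .
\end{equation}

Suppose no plane is direct, and $b(y),b(z)$ are independent. Since $b((yd+z)c)$ is a multiple of $b(yd+z)$, we get $\sigma_{yd}=\sigma_z$ for all $d\ne0$. Then $b(y)\sigma_z(dc)=b(y)\sigma_z(d)\sigma_z(c)$, which is impossible as $D$ is noncommutative. This proves the first assertion.

\step3 Let $x,y$ span a direct plane, and put $\sigma=\sigma_y$, $\tau=\tau_y$. \emph{Then $\tau_z=\tau$ for $z\notin N_x$, and $z\mapsto v_z$ extends to a $\sigma$-semilinear map $f$ on $D^n$.}

Assume first that Lemma~\ref{cancel} applies. By (\ref{pol}), the identity $L(yd\ov c,z)=L(yd,zc)$ says that $e=b(zc)-b(z)\sigma(c)$ satisfies $b(y)\tau(d)e^*+e\tau(\ov d)b(y)^*=0$ for all $d$. So $e=0$ and $\sigma_z=\sigma$. By (\ref{Lx}) and additivity, each $z\in D^n$ has a vector $f(z)$ with
\[
L(x,zc)=f(z)\tau(c)u^*+u\tau(\ov c)f(z)^*\qquad(c\in D).
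\]
It is unique by Lemma~\ref{cancel}, so $f$ is semilinear.

In the remaining case $D=F$ has characteristic two, and $\tau_z=\tau$ by (\ref{line}). The diagonal of $L$ vanishes, so that of $K$ is additive. By (\ref{Lx}), $f(z)_i=(K(z)_{ii}/\lambda)^{1/2}$ defines the required map.

Write $f(z)=Pz^\sigma$. For a regular plane $W$, the maps $T_W$ and $Y\mapsto PY^\tau P^*$ agree on all $z\mu z^*$ with $z\in W\setminus N_x$. So they agree on $Q\HH_2Q^*$ by Lemma~\ref{large}. Comparing three directions gives $PQ^\sigma=P_Wc$, and after rescaling $\tau_W=\tau$. Thus $W$ is direct and (\ref{tan}) holds. Finally, $S_Q$ is unique because the section contains an invertible matrix.
\end{proof}

Call $(P,\tau)$ a \emph{tangent} at $A$. By the last paragraph, any formula (\ref{direct}) for a regular plane is a rescaling of (\ref{tan}). Hence any such formula comes from a tangent. Moreover, two formulas for one plane, or two tangents, coincide if they have the same $\tau$ and their matrices agree on one nonzero vector $x^\sigma$.

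Say that $(P,S,\tau)$ \emph{represents $\Phi$ at $A$} if (\ref{tan}) holds with $S_Q=(Q^\sigma)^*SQ^\sigma$ for all regular planes. By (\ref{push}), this means that (\ref{frac}) holds on their quads.

\begin{lemma}\label{repr}
Each tangent $(P,\tau)$ at $A$ extends to a triple $(P,S,\tau)$ that represents $\Phi$ at $A$. For any such triple and any neighbour $A+R\in\Omega$, the triple $(PJ_Z,S_Z,\tau)$ with $Z=R^\tau$ represents $\Phi$ at $A+R$.
\end{lemma}
\begin{proof}
On a regular plane put $s(Qa,Qb)=(a^\sigma)^*S_Qb^\sigma$. This does not depend on $Q$, and $s(x,x)$ does not depend on the plane, by (\ref{line}). Let $R=x\mu x^*\ne0$ with $A+R\in\Omega$. By (\ref{shift}) and (\ref{one}), each regular plane through $x$ is direct at $A+R$, with the same $\tau$ and with $Py^\sigma$ replaced by
\[
Py^\sigma-Px^\sigma\gamma\,s(x,y),\qquad \gamma=\big(\tau(\mu)^{-1}+s(x,x)\big)^{-1}.
\]
These maps agree at $x$, so they come from one tangent at $A+R$. Hence $s(x,\cdot)$ extends to a $\sigma$-semilinear functional $s_x$ on $D^n$. Put $s_0=0$.

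We have $s_x(y)=\ov{s_y(x)}$ for $y\notin N_x$. So $s_{xc+x'}$ and $\ov{\sigma(c)}s_x+s_{x'}$ agree outside three proper subspaces. They are equal, since $D^n$ is not a union of four proper subspaces. Thus $s_x(y)=(x^\sigma)^*Sy^\sigma$ with $S$ hermitian. This proves the first claim. It also shows that some $(PJ_Z,S',\tau)$ represents $\Phi$ at $A+R$, where $S'$ and $S_Z$ agree on the regular planes through $x$.

Let $y\notin N_x$. As $q\ge4$, there is $R_1=y\nu y^*\ne0$ such that $A+R_1$ and $A+R+R_1$ lie in $\Omega$. Put $Y=R_1^\tau$ and let $(PJ_Y,S'',\tau)$ represent $\Phi$ at $A+R_1$. We obtain two tangents at $A+R+R_1$, with matrices $PJ_Z(I+YS')^{-1}$ and $PJ_Y(I+ZS'')^{-1}$. Both agree with $PJ_{Z+Y}$ on $x^\sigma$, so they are equal. Subtract them from $PJ_{Z+Y}$ and use (\ref{shift}) and (\ref{one}):
\[
PJ_Zy^\sigma\gamma'(y^\sigma)^*(S'-S_Z)=PJ_Yx^\sigma\gamma''(x^\sigma)^*(S''-S_Y),\qquad\gamma',\gamma''\ne0 .
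\]
The vectors $PJ_Zy^\sigma$ and $PJ_Yx^\sigma$ are the directions of the images of two lines through $A+R+R_1$, in a quad without bundles. So they are independent, and $(y^\sigma)^*(S'-S_Z)=0$. As such $y$ span $D^n$, we get $S'=S_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Sufficiency was shown in Section~2, and Lemma~\ref{two} settles $n=2$. Let $n\ge3$ and suppose $\Phi$ is not a colouring. If a plane is direct at $A$, choose a representing triple. By Lemma~\ref{repr}, (\ref{shift}), and induction along paths, (\ref{frac}) holds on $\Omega$, and $(PJ_Z,\tau)$ is a tangent at $X$. The latter gives (\ref{cond}).

Otherwise all lines through $A$ are mapped into one quad, and hence so are all quads through $A$. Each line through a neighbour of $A$ lies in a quad through $A$. By connectedness, $\Phi(\Omega)$ lies in that one quad. Write $\Phi=\Phi(A)+P\,\ov\Psi P^*$, with $P$ from Lemma~\ref{two} for some regular plane. This plane is direct for $\Psi$, so $\Psi$ is fractional.
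\end{proof}

\subsection*{Colourings}
Eigenvalue bounds for the chromatic number were used in~\cite{OF,OJ,OI}. We combine this idea with the inversion.

\begin{lemma}\label{chrom}
Let $D$ be finite with $q\ge3$, and let $n\ge3$ if $D=F$. Then $\HGL_n$ has no proper colouring with $q$ colours.
\end{lemma}
\begin{proof}
Passing to the matrices $X\oplus I$, we may assume $n=3$ if $D=F$, and $n=2$ otherwise. Each vertex is on $q+1$ long lines and on $k$ short ones, where $k=q^2$ and $k=q^2-q$, respectively. Let $f$ be a proper colouring by the complex $q$-th roots of unity, extended by zero to $\HH_n$. Its sum over a line has modulus one if the line is short, and is zero otherwise. The long lines show that $\sum f=0$.

Let $\mathcal Nf(X)$ be the total of these sums over the lines through $X$. Then $\langle\mathcal Nf,f\rangle$ is the number of short lines, which is $k\|f\|^2/(q-1)$. Characters of $\HH_n$ correspond to $F$-linear functionals $\beta$. They are eigenvectors of $\mathcal N$ with eigenvalues $qz$, where $z$ counts the directions with $\beta(xx^*)=0$. For $\beta\ne0$ we have $z\in\{1,q+1,2q+1\}$. Let $\delta$ and $\delta'$ be the shares of $\|f\|^2$ carried by $z=q+1$ and $z=2q+1$. We obtain
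\[
\delta+2\delta'=\frac1{q(q-1)}\quad(n=3),\qquad \delta=\delta'=0\quad(n=2).
\]

For a direction $x$, the subgroup $V_x=\{xy^*+yx^*+x\mu x^*\}$ has $q^3$ elements. Put
\[
U_\infty=\sum_x\sum_{Y\in\HH_n/V_x}\Big|\sum_{X\in Y}f(X)\Big|^2,\qquad U_0=\sum_{\operatorname{rk}M=n-1}|\mathcal Nf(M)|^2 .
\]
If $z\in\{1,2q+1\}$, the form $\beta(xx^*)$ has a singular direction $x$, and $\beta(V_x)=0$. So Parseval's identity gives $U_\infty\ge q^3(1-\delta)\|f\|^2$.

On singular matrices, $\mathcal Nf=(\mathcal N-q)f$. If $n=2$, this yields $U_0=0$. If $n=3$, then $\langle(\mathcal N-q)f,f\rangle>0$, so $(\mathcal N-q)f$ does not vanish on $\HGL_3$ and
\[
U_0<\|(\mathcal N-q)f\|^2=q^4(\delta+4\delta')\|f\|^2=q^3\Big(\frac2{q-1}-q\delta\Big)\|f\|^2 .
\]
Thus $U_0<U_\infty$ for every proper colouring.

A coset of $V_{e_n}$ is given by an upper-left block $G\in\HH_{n-1}$. If $G$ is singular, the coset is a disjoint union of lines of direction $e_n$, none of them short, so it contributes nothing. If $G$ is invertible, inversion maps the invertible part of the coset onto the invertible neighbours of $G^{-1}\oplus0$, by the block inversion formula (cf.~\cite[Lemma~3.1]{OII}). So replacing $f(X)$ by $f(X^{-1})$ interchanges $U_0$ and $U_\infty$, a contradiction.
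\end{proof}

\subsection*{The smallest fields}
We use repeatedly that a semilinear similitude of $h_A$ gives a standard map that fixes $A$ and acts on directions in the same way. Recall also that, for a nondegenerate form, the isotropic directions are connected under non-orthogonality. They are connected under orthogonality if the Witt index is at least two.

\begin{lemma}\label{q3}
Let $q=3$, and let $n\ge3$ if $D=\FF_3$. Then all endomorphisms of $\HGL_n$ are standard.
\end{lemma}
\begin{proof}
The triangles are the long lines. The determinant splits the vertices into two \emph{classes}, and an edge lies in a triangle exactly when it lies in a class.

\step1 \emph{Each class is connected.}

If $x$ is isotropic at $A$, congruence by $I+xcx^*A^{-1}$ moves $A$ along a long line. So the stabilizer in $GL_n(D)$ of the component of $A$ in its class contains the special linear group of each hyperbolic plane, acting trivially on the orthogonal complement. Choose an orthogonal basis, with both values $\pm1$ if $D=\FF_3$. Its pairs that span hyperbolic planes form a connected graph. So the stabilizer contains $SL_n(D)$, which is transitive on the class.

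\step2 \emph{An endomorphism $\Phi$ that fixes one class pointwise is standard.}

Let $A$ be in the other class and $\Phi(A)=A+M$, $M\ne0$. Then $M$ is adjacent to $x\,h_A(x,x)x^*$ for all non-isotropic $x$. These vectors span $D^n$ and lie in the column space of $M$, so $n=2$ and $D=\FF_9$. By (\ref{common}), $x^*M^{-1}x=h_A(x,x)$ in six directions, whence $M=A$ and $\Phi(A)=-A$. If $A,A'$ are distinct points of a long line, then $A$ is not adjacent to $-A'$. By Step~1, $\Phi$ is the identity or $X\mapsto\pm X/\det X$. The latter is standard by the adjugate formula.

\step3 \emph{Two long lines through a vertex.}

Suppose a bijection between two lines sends each point to a neighbour. It is affine, so the differences are $M-N$, $M$, $M+N$. They have rank one and sum zero, hence a common direction. Thus $N$ has rank at most one, and the two lines have equal directions. Consequently an endomorphism sends parallel long lines through adjacent vertices to lines with equal directions. By (\ref{det}), it sends orthogonal long lines through a vertex to equal or orthogonal lines.

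Now let $x,y$ be isotropic at $A$ with $h_A(x,y)=1$. Put $a=A+\alpha xx^*$ and $b=A+\beta yy^*$, where $\alpha,\beta=\pm1$. By (\ref{common}) and (\ref{form}), the common neighbours of $a,b$ in their class, other than $A$, correspond to the directions $x+yd$ at $b$ with $d+\ov d=\beta$ and $d\ov d\ne\alpha\beta$. If $\alpha\beta=-1$, there is exactly one, with $d=-\beta$. If $\alpha\beta=1$, there are none over $\FF_3$ and two over $\FF_9$.

\step4 \emph{Each automorphism $\Phi$ is standard.}

Standard maps are transitive on vertices, unless $D=\FF_3$ and $n$ is even. In that case the two classes are distinguished by the number of triangles at a vertex. So we may assume that $\Phi$ fixes a vertex $A$ of Witt index $\lfloor n/2\rfloor$.

By Step~3, $\Phi$ preserves orthogonality of the long lines through $A$. Over $\FF_9$ with $n=3$ it preserves coplanarity as well. Indeed, three long lines through a vertex are coplanar exactly when they contain three common neighbours of it and another vertex. Step~3 exhibits one such triple, and congruences are transitive on coplanar triples. By Lemma~\ref{polar}, we may assume $\Phi(A+xx^*)=A+\varepsilon_xxx^*$ for all isotropic $x$, with $\varepsilon_x=\pm1$. The count in Step~3 gives $\varepsilon_x=\varepsilon_y$ for non-orthogonal $x,y$. So, after composing with $X\mapsto AX^{-1}A$ if necessary, $\Phi$ fixes all long lines through $A$ pointwise.

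This property passes to each neighbour $b=A+\beta yy^*$ in the class. Let $z$ be isotropic at $b$. If $z$ is orthogonal to $y$, the line through $b$ with direction $z$ is fixed pointwise, since parallels go to parallels. Otherwise let $h_A(z,y)=1$. Then $x=z+y\beta$ is isotropic at $A$. By Step~3, the line contains the unique second common neighbour of $b$ and $A-\beta xx^*$ in the class, so again it is fixed pointwise. Steps~1 and~2 finish the argument.

\step5 \emph{The graph is a core.}

We follow the method of~\cite{CK,GR}. Let $\rho$ be a retraction onto a subgraph $\Gamma$ that is a core. For every automorphism $\Phi$, the map $\rho\Phi$ is injective on $\Gamma$. So if $\Gamma$ contains two concurrent long lines, then $\rho$ merges no pair in their orbit. By Witt's theorem, the orthogonal pairs in a class lie in one orbit, and so do the non-orthogonal pairs.

\case1 No two long lines of $\Gamma$ meet. By Step~1, $\Gamma$ is a triangle, or two triangles joined by disjoint edges. This contradicts Lemma~\ref{chrom}.

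\case2 $\Gamma$ contains a non-orthogonal pair at $A$. If there are orthogonal pairs at $A$, then by connectedness one of them is not merged, and its image is an orthogonal pair in $\Gamma$. So $\rho$ merges no pair in the class of $A$. Hence $\Gamma$ contains that class, and $\rho$ is bijective by Step~2.

\case3 $\Gamma$ contains concurrent long lines, and all such pairs are orthogonal. Then $r=\lfloor n/2\rfloor\ge2$. Let $s$ be the number of directions in $D^r$. A \emph{flag} is a pair $(x,\xi)$ of nonzero vectors with $\xi^*x=0$. The set $\{A\in\HGL_n:A\xi=x\}$ meets both classes, and is connected by Lemma~\ref{large} applied to $\HH_{n-1}$. Its lines of direction $x$ are long. By Step~3, their images under $\rho$ have a common direction $d(x,\xi)$.

Let $(x,\xi)$, $(y,\eta)$ be flags with $\xi^*y=\eta^*x=0$, where $x,y$ are independent and so are $\xi,\eta$. After a congruence, $x,y,\xi,\eta$ are $e_1,\dots,e_4$. So both flags occur at $\left[\begin{smallmatrix}0&I_2\\I_2&0\end{smallmatrix}\right]\oplus A_1$ for any invertible $A_1$. This orthogonal pair can be taken in the orbit of a pair of $\Gamma$: choose $A_1$ suitably if $n\ge5$, while for $n=4$ there is only one orbit. Hence
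\begin{equation}\label{cross}
d(x,\xi)\ne d(y,\eta).
\end{equation}

At a vertex of Witt index $r$, the images of the long lines are pairwise equal or orthogonal, so they have at most $s$ directions. By (\ref{cross}), each maximal totally isotropic subspace supplies $s$ of them. Adjacent vertices of a class share such a subspace, with the same flags. By Step~1, $d$ takes only $s$ values.

Fix one vector in each direction. On two $r$-dimensional subspaces that annihilate each other, $d$ gives an $s\times s$ array. By (\ref{cross}), each value is confined to a row or a column. So either the rows are constant and the columns injective, or conversely. Thus $d(x,\cdot)$ is constant or injective on each $r$-dimensional subspace of the annihilator of $x$. As $n-1>r$, it is constant by Lemma~\ref{count}. The same holds for $d(\cdot,\xi)$, a contradiction.
\end{proof}

\begin{lemma}\label{q2}
Let $q=2$, and let $n\ge3$ if $D=\FF_2$. Then all endomorphisms of $\HGL_n$ are standard.
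\end{lemma}
\begin{proof}
By Lemma~\ref{core2}, it suffices to consider an automorphism $\Phi$. By (\ref{common}), all $4$-cycles are parallelograms. By (\ref{det}), two edges at a vertex lie in a $4$-cycle, which is then unique, exactly when their directions are orthogonal.

\case1 $D=\FF_4$. Every $5$-cycle lies in a quad, since three independent directions would give a sum of rank three. A hyperbolic plane at $A$ gives a section $\HGL_2$, the Petersen graph. Its three edges at $A$ are covered by two $5$-cycles that share a path of length two. So $\Phi$ preserves coplanarity of such triples. By Lemma~\ref{polar}, we may assume that $\Phi$ fixes $A$ and its neighbours.

Then $\Phi$ preserves each of these Petersen graphs. It acts there either trivially or as $j(X)=AX^{-1}A$, which moves all vertices at distance two from $A$. The alternative is the same for two hyperbolic planes $W,W'$ through an isotropic $x$. To see this, consider the directions in $W+W'$ that are isotropic at $A+xx^*$. If $W+W'$ is degenerate, orthogonality matches those in $W$ with those in $W'$. Otherwise they form an affine plane of order three, on which $\Phi$ fixes all lines through $x$ and so acts as a dilation.

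Hence the alternative is the same for all hyperbolic planes. Composing with $j$ if necessary, $\Phi$ fixes all vertices within distance two of $A$. The same argument at a neighbour of $A$ must give the trivial alternative. By connectedness, $\Phi$ is the identity.

\case2 $D=\FF_2$. We may assume that $\Phi$ fixes $I$ and its neighbours. For odd $n$, apply Lemma~\ref{polar} to the hyperplane of isotropic vectors. For even $n$, the alternate vertices are those of largest degree, and the lemma lets us fix one of them, $A_0$, with its neighbours. A neighbour of $A_0$ is congruent to $I$, and its other edges lie in $4$-cycles through $A_0$, so they are fixed too.

Let $r=(1,\dots,1)^\top$. Consider a path $I$, $I+xx^*$, $I+xx^*+zz^*$ with $x\ne r$, that is, with non-alternate middle vertex. If $x^*z=0$, it is fixed. Otherwise $(z,z+x)$ is an orthonormal pair, which we use to label the path. Inversion swaps the two vectors of a label. For even $n$, congruence by $I+rr^*$ adds $r$ to both. These two maps fix $I$ and its neighbours.

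At $I+xx^*$, the map $\Phi$ preserves orthogonality and fixes all directions $y$ with $y^*x=y^*r=0$. So it sends $z$ to $z+\alpha x+\beta r$, where $\alpha,\beta\in\FF_2$ depend on the label, and $\beta=0$ if $n$ is odd. We show that $\alpha,\beta$ are constant.

The directions of a $7$-cycle form a matrix $M$ with $MM^*=0$, so they span at most three dimensions. They are distinct. Otherwise five of them would give such a matrix and lie in a plane, whose three rank-one matrices are linearly independent. For any orthonormal triple $u,v,w$, the directions
\[
u+v,\quad u,\quad u+v+w,\quad w,\quad u+w,\quad v,\quad v+w
\]
describe a $7$-cycle of invertible matrices that starts at $I$. It contains the paths $(u,v)$ and $(v,w)$. The bound on the dimension, applied to its image, shows that both paths have the same $\beta$. Distinctness, applied to the image and to its inverse, shows that they have the same $\alpha$.

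By (\ref{form}), preservation of orthogonality at $I+xx^*$ means that $\alpha+\beta$ depends only on $x$. Any two non-orthogonal isotropic vectors can be written as $u+v$, $v+w$ with an orthonormal triple. So $\alpha+\beta$ is constant, and after inversion we may assume $\alpha=\beta$. For odd $n$ both now vanish.

For even $n$, injectivity gives $\beta(u,v)=\beta(v+r,u+r)$. For fixed non-isotropic $v$, the labels $(u,v)$ have $u=v+r+y$, where $y\ne0$ lies in the symplectic space $\{v,r\}^\perp$. Two such $u$ are orthogonal exactly when their vectors $y$ are not. This relation is connected and has triangles, so $\beta(u,v)=\beta(v,u)$ depends on $v$ alone. Its value is the same for $v$, for $v+r$, and for each $u$ that forms a label with $v$. Every non-isotropic vector is $v$ or such a $u$, up to adding $r$. So $\beta$ is constant, and the two maps above make it zero.

Now $\Phi$ fixes the neighbours of every non-alternate neighbour of $I$. The argument can be repeated there, and the constants vanish because the neighbours of $I$ are fixed. The non-alternate vertices induce a connected graph, since alternate vertices are pairwise non-adjacent and can be bypassed along $4$-cycles. So $\Phi$ is the identity.
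\end{proof}

\begin{proof}[Proof of Main Theorem]
The maps (\ref{std}) are fractional. For the first take $S=0$. For the second take $A=I$ and $S=-\lambda^{-1}I$, with $-\tau$ in place of $\tau$. If $q\le3$, then $D$ is finite by Lemma~\ref{card}, and all claims follow from Lemmas~\ref{q3} and~\ref{q2}. Let $q\ge4$. Then (i) follows from Theorem~\ref{thm1}.

(ii) Standard maps are bijective. Let $\Phi$ be a preserver other than a colouring, and assume that $\Phi$ is surjective or that all admissible maps are bijective. If $\Phi$ is twisted, either assumption forces $n=2$, the second by (\ref{cond}). By Lemma~\ref{two}, we may then replace $\Phi(X)$ by $\Phi(\ov X)$. So let $\Phi$ be given by (\ref{frac}). Under either assumption $P$ is invertible.

If $\Phi$ is surjective, take $w=(1,c,0,\dots,0)^\top$. Some $B+Pw\nu w^*P^*$ with $\nu\ne0$ is a value of $\Phi$. The corresponding $Z$ has column space $wD$, so $c\in\sigma(D)$. Thus $\tau$ is bijective in both cases.

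Put $E=I-SA^\tau$. By (\ref{cond}), $SY+E$ is invertible for all $Y\in\HGL_n$. Suppose $Sx+Ey=0$ and put $v=x-A^\tau y$. Then $y=-Sv$, so $y^*x=y^*A^\tau y-v^*Sv\in F$. Lemma~\ref{values} gives $x=0$ or $y=0$. The solutions $(x,y)$ form a space of dimension at least $n$, so $S=0$ or $E=0$. In the latter case
\[
\Theta_S(Z)=A^\tau-A^\tau\lambda^{-1}(X^{-1})^\tau\lambda^{-1}A^\tau .
\]
In both cases $\Phi$ is a standard map plus a constant $B'$, and $Y+B'$ is invertible for all $Y\in\HGL_n$. Lemma~\ref{values} with $x=-B'y$ shows that $B'=0$.

(iii) If $D$ is infinite, Lemma~\ref{card} gives an injection of $\HGL_n$ into the invertible part of a line. If $D=F$ is finite and $n=2$, choose a functional $\beta$ for which the quadratic form $\beta(xx^*)$ is anisotropic, and send $X$ to $\left[\begin{smallmatrix}\beta(X)&1\\1&0\end{smallmatrix}\right]$. Lemma~\ref{chrom} excludes colourings in all other cases.
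\end{proof}

\section{Minkowski space-time}

Equip $\RR^4$ with the quadratic form $({\bf r},{\bf r})=t^2-x^2-y^2-z^2$, and let $C_0$ be its cone of zeros. Two distinct events are \emph{light-like separated} if their difference lies in $C_0$. Aleksandrov~\cite{Al} and Lester~\cite{Le} showed that maps which preserve this relation in both directions on a connected open set are conformal. Mori and \v Semrl~\cite{MS} study preservation in one direction, where the two events may also be merged. The set $\RR^4\setminus C_0$ has three components. The next result shows that one formula serves for all three. It is the real counterpart of the theorem on finite Minkowski space in~\cite[Section~4]{OII}.

\begin{thm}
Suppose $\varphi:\RR^4\setminus C_0\to\RR^4\setminus C_0$ sends light-like separated events to light-like separated events. Then the image of $\varphi$ lies in a light-like line, or
\[
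\varphi({\bf r})=\alpha L{\bf r}\qquad\text{or}\qquad\varphi({\bf r})=\frac{\alpha L{\bf r}}{({\bf r},{\bf r})},
\]
where $\alpha>0$ and $L$ is a Lorentz matrix.
\end{thm}
\begin{proof}
Following Hua, identify ${\bf r}$ with the complex hermitian matrix $\left[\begin{smallmatrix}t+x&y+iz\\y-iz&t-x\end{smallmatrix}\right]$, whose determinant is $({\bf r},{\bf r})$. Then $\varphi$ preserves adjacency on $\HGL_2$. For an admissible map, $\sigma$ sends $\RR$ into $\RR$, so it is the identity or the conjugation. By part (ii) of the Main Theorem, $\varphi$ is a colouring or standard. The map $X\mapsto PX^\tau P^*$ is real-linear and multiplies the determinant by a positive constant, so it equals $\alpha L$. Inversion is ${\bf r}\mapsto(-x,-y,-z,t)/({\bf r},{\bf r})$.
\end{proof}

\end{document}
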